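\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\LL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}
\newcommand{\one}{\mathbf{1}}

\title{Hyperbolicity of Minimizers for the Randomly Kicked Burgers Equation on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the inviscid Burgers equation on the real line, kicked at
integer times by independent copies of a smooth, stationary, weakly
mixing potential. We prove that, almost surely, the one-sided action
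minimizers with a given slope are hyperbolic and approach each other
exponentially fast. This was known on the circle and was left open
by Bakhtin on the line. Hyperbolicity is derived from a Lipschitz
shadowing estimate which follows from stationarity.
\end{abstract}

{\bf Keywords:} Burgers equation; random forcing; one-sided minimizers;
hyperbolicity; Lipschitz shadowing\\
{\bf AMS subject classifications:} 37H15, 37C50, 35R60, 60K37

\section{Introduction}

The ergodic theory of the randomly forced Burgers equation rests on
the study of one-sided minimizers. These are semi-infinite paths that
minimize a random action on every finite time interval. For the
equation on the circle, E, Khanin, Mazel, and Sinai \cite{EKMS} proved
that one-sided minimizers are hyperbolic: they approach a single
global minimizer at an exponential rate. Their description of the
stationary solution and of its shocks is based on this fact. A shorter
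proof was given in \cite{BorKh}, and the theory was extended to tori
of any dimension in \cite{IK}, \cite{KZ}, \cite{IKZ}. These arguments
use the compactness of the space.

Less is known on the line, when the forcing is stationary in space.
Bakhtin, Cator, and Khanin \cite{BCK} constructed one-sided minimizers
with prescribed slopes for a forcing concentrated at Poisson points.
In that singular model, minimizers merge in finite time. For a smooth
forcing they cannot merge, since they are trajectories of
diffeomorphisms. Bakhtin \cite{Bak} treated kicks given by shot-noise
potentials. He constructed one-sided minimizers and proved that any
two of them with the same slope satisfy
$$
\liminf_{k\to\infty}k\,|\ga_k-\ga'_k|=0.
$$
He also pointed out that exponential convergence is not known. The
convergence of minimizers is part of the conjectural picture by which
Bakhtin and Khanin \cite{BK} relate the Burgers equation to KPZ
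scaling. To our knowledge, the lower limit above has remained the best
result. We prove exponential convergence, and we do so for all
nonconstant weakly mixing potentials that are smooth enough.

Our approach comes from shadowing theory. Pilyugin and Tikhomirov
\cite{PT}, for diffeomorphisms, and Palmer, Pilyugin, and Tikhomirov
\cite{PPT}, for flows, showed that Lipschitz shadowing forces
hyperbolicity. They let the errors of a pseudotrajectory tend to zero,
obtain a bound for solutions of the inhomogeneous variational
equation, and deduce an exponential dichotomy from this bound. There,
the shadowing property is a hypothesis. Here a version of it can be
proved, because a minimizing pseudotrajectory becomes, after a
translation, an exact minimizer for another potential with the same
law. The resulting Lipschitz constants are random and unbounded, so
the classical theorems on bounded solutions used in \cite{PPT} do not
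apply. We replace them by an estimate of determinants.

Several other ingredients have earlier sources. The invariance under
translations just mentioned is known in physics as statistical tilt
symmetry \cite{SVBO}; forms of it are used in \cite{BCK}, \cite{BD},
\cite{DEHP}. Khanin and Zhang \cite{KZ} used Alexandrov's theorem on
convex functions to get nondegeneracy of minimizers on the torus. Our
estimate of determinants is an averaged version of the
Alexandrov--Bakelman--Pucci argument (see \cite{CC}). In \cite{BCK} and
\cite{Bak}, minimizers are brought together by a local modification of
the potential, following Licea and Newman \cite{LN}. We use a
different argument, which also works for bounded potentials.

\section{Preliminaries}

Let $F_k$, $k\in\ZZ$, be independent copies of a random function
$F:\RR\to\RR$. We assume throughout that
\begin{description}
\item[(F1)] $F$ is stationary, and the shift flow $F\mapsto F(\cdot+x)$
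is weakly mixing;
\item[(F2)] $F$ is of class $C^3$, and $F'(0)$, $F''(0)$, $F'''(0)$ have
finite second moments;
\item[(F3)] $F$ is not almost surely a constant function.
\end{description}
For a real sequence $\ga$, we write $\nabla\ga_k=\ga_{k+1}-\ga_k$ and
$\Delta\ga_k=\nabla\ga_k-\nabla\ga_{k-1}$.

\begin{defin}
The {\it action} of a path $\ga=(\ga_m,\dots,\ga_n)$ is
$$
A_{m,n}(\ga)=\frac12\sum_{k=m}^{n-1}(\nabla\ga_k)^2+\sum_{k=m+1}^{n-1}F_k(\ga_k).
$$
The path is a {\it minimizer} from $(m,\ga_m)$ to $(n,\ga_n)$ if its
action is minimal among paths with these endpoints.
\end{defin}

The ergodic theorem applied to $|F'|$ gives $F_k(x)=O(|x|)$, so
minimizers exist for all endpoints.

\begin{defin}
A path $(\ga_k)_{k\ge m}$ is a {\it one-sided minimizer} if all its
finite segments are minimizers. It has {\it slope} $v$ if
$\ga_k/k\to v$ as $k\to\infty$.
\end{defin}

At interior times a minimizer satisfies the equation
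\begin{equation}\label{EL}
\Delta\ga_k=F_k'(\ga_k),
\end{equation}
which defines a random standard map of the plane. The corresponding
variational equation is
\begin{equation}\label{var}
\Delta y_k=F_k''(\ga_k)\,y_k.
\end{equation}
Minimizers are the characteristics of entropy solutions of
$$
\partial_tu+u\,\partial_xu=\sum_kF_k'(x)\,\de(t-k).
$$
The stationary solution with mean $v$ is the velocity field of the
minimizers that arrive from time $-\infty$ with slope $v$. Since the
model is invariant in law under time reversal, we let one-sided
minimizers run forward.

We prove two theorems. In both, $\lambda>0$ is a constant that depends
only on the law of $F$.

\begin{thm}\label{thm1}
Fix $v\in\RR$. Almost surely, any two one-sided minimizers $\ga,\ga'$
with slope $v$ satisfy
$$
\limsup_{k\to\infty}\frac1k\log|\ga_k-\ga_k'|\le-\lambda.
$$
\end{thm}

\begin{thm}\label{thm2}
Fix $v\in\RR$. Almost surely, along every one-sided minimizer with
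slope $v$, equation \eqref{var} has a nonzero solution $y$ with
$$
\limsup_{k\to\infty}\frac1k\log|y_k|\le-\lambda,
$$
and every solution $z$ not proportional to $y$ satisfies
$$
\liminf_{k\to\infty}\frac1k\log(|z_k|+|z_{k+1}|)\ge\lambda.
$$
\end{thm}

The potentials of \cite{Bak} have the form
$$
F(x)=\sum_ia_i\,\varphi\bigl((x-x_i)/\kappa_i\bigr),
$$
where the $x_i$ are Poisson points, $\varphi$ has compact support, and
the amplitudes $a_i$ and widths $\kappa_i$ are bounded i.i.d.\ marks.
It is proved there that, for each $v$, almost surely every point
$(m,x)$ is the initial point of a one-sided minimizer with slope $v$.
A nonzero potential of this form satisfies (F1)--(F3) if
$\varphi\in C^3$ and the widths are bounded away from zero. Thus
Theorem \ref{thm1} settles the question of \cite{Bak} for smooth shot
noise.

\begin{rem}
The theorems do not assert that one-sided minimizers exist for every
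potential satisfying (F1)--(F3), and the proofs use no result of
\cite{Bak}. Condition (F3) is clearly needed. Weak mixing cannot be
replaced by ergodicity: for a periodic potential with a random phase,
the translate of a minimizer by the period is a minimizer. We do not
treat less smooth potentials, continuous time, or higher dimensions.
\end{rem}

By (F2), Markov's inequality, and the Borel--Cantelli lemma, almost
surely
$$
\int_{-k^2}^{k^2}\bigl(|F_k'|^2+|F_k'''|^2\bigr)\le k^4
$$
for large $k$. Hence, for large $k$ and $|x|,|x'|\le k^2$,
\begin{equation}\label{poly}
|F_k(x)-F_k(x')|\le k^2|x-x'|^{1/2},\quad
|F_k''(x)-F_k''(x')|\le k^2|x-x'|^{1/2}.
\end{equation}

In \cite{Bak}, Busemann functions are constructed as limits along
suitable subsequences of times. Theorem \ref{thm1} makes the
subsequences unnecessary.

\begin{thm}
Fix $v\in\RR$. Almost surely, for any one-sided minimizers
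$(\ga_k)_{k\ge m}$ and $(\ga'_k)_{k\ge m'}$ with slope $v$, the
difference $A_{m,n}(\ga)-A_{m',n}(\ga')$ converges exponentially fast
as $n\to\infty$.
\end{thm}

\begin{proof}
Both paths are $O(k)$. By Theorem \ref{thm1} and \eqref{poly}, the
differences $(\nabla\ga_k)^2-(\nabla\ga'_k)^2$ and
$F_k(\ga_k)-F_k(\ga'_k)$ are exponentially small.
\end{proof}

Section \ref{secSh} contains the shadowing estimate and its
consequences for equation \eqref{var}. Theorems \ref{thm1} and
\ref{thm2} are proved in Section \ref{secConv}.

\section{Lipschitz shadowing of minimizers}\label{secSh}

Replacing $F_k$ by $F_k(\cdot+vk)$ preserves the law of the potential.
A path $\ga_k$ is a minimizer for the old potential if and only if
$\ga_k-vk$ is a minimizer for the new one. We call this {\it shear
invariance}. It allows us to take $v=0$. We may also assume that
one-sided minimizers with slope $0$ exist with positive probability,
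since otherwise there is nothing to prove. Events defined by the
existence of a minimizer are projections of Borel sets, so they are
measurable after completion.

We use three standard facts.

First, by (F1), the simultaneous shift of all the $F_k$ is ergodic.

Second, a monotone stationary function is constant. Hence (F3) implies
that each of the events $F'(0)>0$, $F'(0)<0$, $F''(0)<0$ has positive
probability.

Third, we have Aubry's {\it crossing lemma} (see \cite{Ban}). Let
$\ga,\ga'$ be minimizers on $[m,n]$ with $\ga_m\le\ga_m'$ and
$\ga_n\le\ga_n'$. If at least one of these inequalities is strict,
then $\ga_k\le\ga'_k$ for all $k\in[m,n]$.

We also need a form of the mass transport principle.

\begin{lem}\label{lemMT}
Let $\phi(s)$, $s\in\ZZ$, be a nondecreasing random sequence and let
$Y\ge0$ be a random function on $\RR$. Assume that the pair
$(\phi(\cdot+1)-1,Y(\cdot+1))$ has the same law as $(\phi,Y)$. Then
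$$
\EE\int_{\phi(0)}^{\phi(1)}Y(z)\,dz=\EE\int_0^1Y(z)\,dz.
$$
In particular, $\EE(\phi(1)-\phi(0))=1$.
\end{lem}

\begin{proof}
The law of $\phi(s)-s$ does not depend on $s$, so $\phi(s)\to\pm\infty$
as $s\to\pm\infty$. The left-hand side equals
\begin{multline*}
\sum_{n\in\ZZ}\int_0^1\EE\bigl[Y(n+z);\ \phi(0)\le n+z<\phi(1)\bigr]dz\\
=\sum_{n\in\ZZ}\int_0^1\EE\bigl[Y(z);\ \phi(-n)\le z<\phi(1-n)\bigr]dz,
\end{multline*}
and the intervals $[\phi(-n),\phi(1-n))$ form a partition of $\RR$.
\end{proof}

\subsection{Uniqueness of one-sided minimizers}

\begin{lem}\label{lemUn}
{\rm(i)} Almost surely, the following holds for all $(m,x)$ and all
sequences $z_N=o(N)$. Any sequence of minimizers from $(m,x)$ to
$(N,z_N)$ is relatively compact for pointwise convergence, and its
limit points are one-sided minimizers with slope $0$.

{\rm(ii)} For each fixed $(m,x)$, almost surely exactly one one-sided
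minimizer with slope $0$ starts at $(m,x)$.
\end{lem}

\begin{proof}
The probability that some one-sided minimizer with slope $v$ starts at
time $m$ is positive and does not depend on $v$ or $m$. By ergodicity,
it equals $1$. The initial points of such minimizers form a nonempty
stationary subset of $\RR$, which is therefore unbounded above and
below. We may assume that this holds for all rational $v$ and all $m$.

Let $v$ be rational, let $z_N/N\to v$, and let $\zeta^N$ be a minimizer
from $(m,x)$ to $(N,z_N)$. Take rational numbers $v^-<v<v^+$ and
one-sided minimizers $\ga^\pm$ with these slopes such that
$\ga^-_m<x<\ga^+_m$. By the crossing lemma,
$\ga^-\le\zeta^N\le\ga^+$ on $[m,N]$ for large $N$. This gives
compactness. Every limit point is a one-sided minimizer, and it has
slope $v$ because $v^\pm$ are arbitrary. This proves (i) and shows that
minimizers with every rational slope start at every point.

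For (ii), take $(m,x)=(0,0)$ and fix $k$. Let $p(v)$ and $q(v)$ be the
infimum and the supremum of $\ga_k$ over the one-sided minimizers with
slope $v$ starting at the origin. By the crossing lemma, these numbers
are finite, and $p(0)\le q(0)\le p(v)$ for rational $v>0$. By shear
invariance, $p(v)$ has the law of $p(0)+kv$. Letting $v\to0$, we get
$p(0)=q(0)$ almost surely.
\end{proof}

Denote by $\ga^x$ the one-sided minimizer with slope $0$ starting at
$(0,x)$. Whenever it is unique, it is the limit of the minimizers from
$(0,x)$ to $(N,z_N)$, for any $z_N=o(N)$. Apply this with
$z_N=\tilde\ga_N$, where $\tilde\ga$ is any one-sided minimizer with
slope $0$ starting at time $0$. The crossing lemma shows that, almost
surely, for all integers $s,s'$,
\begin{equation}\label{order}
s<\tilde\ga_0<s'\quad\Longrightarrow\quad
\ga^s_k\le\tilde\ga_k\le\ga^{s'}_k,\quad k\ge0.
\end{equation}
The same holds for any other initial time. In the same way,
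$\ga^s\le\ga^{s+1}$, so Lemma \ref{lemMT} applies to
$\phi(s)=\ga^s_k$ for every $k$.

From now on we write $\ga=\ga^0$ and $V_k=F_k''(\ga_k)$.

\subsection{Pseudotrajectories and shifts of the potential}

Fix $N\ge2$. Let $\cP_N\cong\RR^{N-1}$ be the space of paths on $[0,N]$
with $\zeta_0=\zeta_N=0$, and write $A=A_{0,N}$. For $h\in\RR^{N-1}$, put
$$
\Phi(h)=\max_{\zeta\in\cP_N}\bigl(\langle h,\zeta\rangle-A(\zeta)\bigr).
$$
This is a convex function. We call a path that attains the maximum an
{\it $h$-minimizer}. It satisfies $\Delta\zeta_k=F_k'(\zeta_k)-h_k$, so
it is a pseudotrajectory of \eqref{EL} with errors $h_k$.

Let $G$ be the inverse of $-\Delta$ on $\cP_N$, so that
$G_{ij}=\min(i,j)-ij/N$. Define a new potential by
$$
F^h_k(x)=F_k\bigl(x+(Gh)_k\bigr),\quad 0<k<N.
$$
The $F_k$ are independent and stationary. Hence $F\mapsto F^h$ is a
measure-preserving action of $\RR^{N-1}$. Summation by parts gives
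\begin{equation}\label{tilt}
A(Gh+\zeta)-\langle h,Gh+\zeta\rangle=A^h(\zeta)-\tfrac12\langle h,Gh\rangle,
\end{equation}
where $A^h$ is the action for $F^h$. Thus the $h$-minimizers for $F$
are the minimizers for $F^h$, translated by $Gh$.

The $h$-minimizer is unique wherever $\Phi$ is differentiable, hence
for almost every $h$. By \eqref{tilt} and Fubini's theorem, the
minimizer in $\cP_N$ is almost surely unique. We denote it by
$\ga^{(N)}$. By Lemma \ref{lemUn}, $\ga^{(N)}\to\ga$ almost surely.

The next lemma is the shadowing estimate. It concerns
pseudotrajectories with one error, a jump of size $t$ in the position
at step $j$.

\begin{lem}\label{lemLip}
For $0\le j<N$, there is a random variable $m^N_j$ such that
$\PP(m_j^N>M)\le4/M$ for all $M>0$ and
\begin{equation}\label{quad}
\bigl(\nabla\zeta_j-\nabla\ga^{(N)}_j\big)^2\le
m_j^N\bigl(A(\zeta)-A(\ga^{(N)})\bigr),\quad\zeta\in\cP_N.
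\end{equation}
\end{lem}

\begin{proof}
Define $e$ by $\langle e,\zeta\rangle=\nabla\zeta_j$. Then
$\sigma=\langle e,Ge\rangle=1-1/N$. Let $g(t)$ be the right derivative
of $t\mapsto\Phi(te)$. It is nondecreasing, it equals $\nabla\zeta_j$
for some $te$-minimizer $\zeta$, and $g(0)=\nabla\ga^{(N)}_j$.

By \eqref{tilt}, $\Phi(h;F)=\Phi(0;F^h)+\frac12\langle h,Gh\rangle$.
It follows that
$$
g(t+s;F)=g(s;F^{te})+\sigma t.
$$
So $dg$ is a stationary random measure. Lemma \ref{lemMT}, applied to
$g/\sigma$, shows that its intensity is $\sigma\le1$. Put
$$
\LL=\sup_{t\ne0}\frac{|g(t)-g(0)|}{|t|}.
$$
The maximal ergodic inequality, applied to $t>0$ and to $t<0$, gives
$\PP(\LL>M)\le2/M$. In other words, $\LL$ is a Lipschitz shadowing
constant for the velocity at step $j$, and it has a tail bound that is
uniform in $j$ and $N$.

For $\zeta\in\cP_N$ and $t\in\RR$ we now have
$$
t\nabla\zeta_j-A(\zeta)\le\Phi(te)\le-A(\ga^{(N)})+t\nabla\ga^{(N)}_j+\LL t^2/2.
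$$
Optimizing over $t$ gives \eqref{quad} with $m_j^N=2\LL$.
\end{proof}

Put $m_j=\liminf_{N\to\infty}m_j^N$. By Fatou's lemma,
\begin{equation}\label{mtail}
\PP(m_j>M)\le4/M.
\end{equation}
By the Borel--Cantelli lemma, almost surely, for large $k$,
\begin{equation}\label{mpoly}
m_k\le k^2,\qquad\sum_{j<k}\sqrt{m_j}\le k^2.
\end{equation}

\subsection{Linearization}

For a sequence $W$ and integers $a<b$, let $H_{a,b}(W)$ be the
tridiagonal matrix indexed by $a<k<b$, with diagonal entries $2+W_k$
and neighboring entries $-1$. Let $D_{a,b}(W)$ be its determinant. As a
function of $b$, it solves $\Delta y_k=W_ky_k$ with $y_a=0$,
$y_{a+1}=1$. If $y$ is a solution that is positive on $[a,b]$, then
variation of constants gives
\begin{equation}\label{wr}
D_{a,b}(W)=y_ay_b\sum_{i=a}^{b-1}\frac1{y_iy_{i+1}}.
\end{equation}
When $W=V$, we write simply $H_{a,b}$ and $D_{a,b}$. Note that $H_{a,b}$
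is the Hessian of the action along $\ga$.

\begin{lem}\label{lemLin}
Let $0\le a<b$ and let $y$ vanish outside $(a,b)$. Then
\begin{equation}\label{lin}
(\nabla y_j)^2\le m_j\langle H_{a,b}\,y,y\rangle,\quad j\ge0.
\end{equation}
In particular, $H_{a,b}$ is positive definite.
\end{lem}

\begin{proof}
Substitute $\zeta=\ga^{(N)}+dy$ in \eqref{quad}, divide by $d^2$, and
let $d\to0$. Then let $N\to\infty$ along a subsequence for which
$m_j^N\to m_j$.
\end{proof}

Inequality \eqref{lin} bounds the solutions of the inhomogeneous
variational equation $H_{a,b}\,y=h$. We use it in this way in Secs.
\ref{secWin} and \ref{secVar}.

\subsection{Growth of determinants}

Let $U_k$ be independent copies of $F''(0)$. The values $V_k$ seen by
the minimizer are not distributed as the $U_k$, but the bias can be
estimated.

\begin{lem}\label{lemABP}
Let $a\ge0$, $b\ge a+2$, and let $\cS$ be an open set of sequences
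indexed by $a<k<b$. Then
$$
\PP(V\in\cS)\le(a+1)\,\EE\bigl[D_{a,b}(U);\ U\in\cS,\ H_{a,b}(U)>0\bigr].
$$
\end{lem}

\begin{proof}
Fix $N>b$ and put $n=b-a-1$. Restrict $\Phi$ to the space $\RR^n$ of
vectors $h$ supported in $(a,b)$. For $\xi\in\RR^n$, write
$W(\xi)=(F_k''(\xi_k))_{a<k<b}$.

By Alexandrov's theorem, $\Phi$ is twice differentiable at almost every
$h\in\RR^n$. At such a point, the gradient $\xi(h)$ of $\Phi$ is the
restriction to $(a,b)$ of an $h$-minimizer $\zeta$. Let $S$ be the
Hessian of $\Phi$ at $h$, and let $H=H_{a,b}(W(\xi(h)))$. For
$y,z\in\RR^n$, use $\zeta+dy$ as a competitor in the definition of
$\Phi(h+dz)$. Comparing the terms of order $d^2$, we get
$$
\tfrac12\langle Sz,z\rangle\ge\langle z,y\rangle-\tfrac12\langle Hy,y\rangle.
$$
Since $y$ and $z$ are arbitrary, $H>0$ and $S\ge H^{-1}$. Thus
$\det S\cdot\det H\ge1$.

The map $\xi$ is injective on the set of these points, because $\Phi$
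is convex and $S>0$. For a measurable set $Z$ of such points and a
Borel function $f\ge0$, the area formula (see \cite[Sec.~4]{McC}) reads
$$
\int_Zf(\xi(h))\det S(h)\,dh=\int_{\xi(Z)}f(\xi)\,d\xi.
$$
Let $f(\xi)=D_{a,b}(W(\xi))$ if $W(\xi)\in\cS$ and $H_{a,b}(W(\xi))>0$,
and let $f(\xi)=0$ otherwise. We obtain
\begin{equation}\label{area}
\bigl|\{h\in Z:\ W(\xi(h))\in\cS\}\bigr|\le\int_{\xi(Z)}f(\xi)\,d\xi.
\end{equation}

Let $G'$ be the block of $G$ indexed by $(a,b)$. Take for $Z$ the set of
points $h\in[0,R]^n$ of twice differentiability at which
$|\xi(h)-G'h|\le K$. Then $\xi(Z)$ lies in the $K$-neighborhood of
$G'[0,R]^n$. This is a nonrandom set of volume $R^n(\det G'+o(1))$ as
$R\to\infty$. For fixed $\xi$, the vector $W(\xi)$ has the law of $U$.
For fixed $h$, by \eqref{tilt}, the pair $(\xi(h)-G'h,W(\xi(h)))$ has
the law of $(\ga^{(N)},W(\ga^{(N)}))$, with $\ga^{(N)}$ restricted to
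$(a,b)$. Take expectations in \eqref{area}, divide by $R^n$, and let
$R\to\infty$ and then $K\to\infty$. This gives
$$
\PP\bigl(W(\ga^{(N)})\in\cS\bigr)\le
\det G'\cdot\EE\bigl[D_{a,b}(U);\ U\in\cS,\ H_{a,b}(U)>0\bigr].
$$
As a quadratic form, $G'$ is at most $(\min(i,j))_{a<i,j<b}$, whose
determinant is $a+1$. Finally, let $N\to\infty$ and use that $\cS$ is
open.
\end{proof}

\begin{lem}\label{lemDet}
There are constants $c,\rho>0$, depending only on the law of $F$, with
the following properties.

{\rm(i)} Almost surely, $D_{0,n}\ge e^{cn}$ and $D_{n,2n}\ge e^{cn}$ for
large $n$.

{\rm(ii)} For every sufficiently large $\ell$, with probability tending
to $1$ as $n\to\infty$, the inequality
$D_{i\ell,(i+1)\ell}\ge e^{c\ell}$ holds for more than $\rho n$ indices
$i\in[1,n]$.
\end{lem}

\begin{proof}
Choose $\ep>0$ with $p=\PP(U_0<-\ep)>0$, and then $r$ with
$2-2\cos(\pi/(r+1))<\ep$. The left-hand side is the least eigenvalue of
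$H_{0,r+1}(0)$. So $H_{a,b}(U)$ is not positive definite if $r$
consecutive values $U_k$, $a<k<b$, are less than $-\ep$. Hence there is
$c>0$ such that, for large $\ell=b-a$,
$$
\PP(H_{a,b}(U)>0)\le(1-p^r)^{\lfloor(\ell-1)/r\rfloor}\le e^{-3c\ell},
$$
and therefore
\begin{equation}\label{small}
\EE\bigl[D_{a,b}(U);\ D_{a,b}(U)<e^{c\ell},\ H_{a,b}(U)>0\bigr]\le e^{-2c\ell}.
\end{equation}
Statement (i) follows from \eqref{small}, Lemma \ref{lemABP}, and the
Borel--Cantelli lemma.

For (ii), put $C=\EE(2+|U_0|)$ and choose $\rho\le1/2$ with
$\rho\log C\le c/2$. The determinant of a positive definite matrix is
at most the product of the determinants of its diagonal blocks. Thus,
if $H_{\ell,(n+1)\ell}(U)>0$, then
$$
D_{\ell,(n+1)\ell}(U)\le\prod_{i=1}^nD_{i\ell,(i+1)\ell}(U)\prod_{i=2}^n(2+U_{i\ell}).
$$
The factors are independent. For the same reason,
$\EE[D_{a,a+\ell}(U);H_{a,a+\ell}(U)>0]\le C^\ell$.

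If the event in (ii) fails, then there is a set of at least $(1-\rho)n$
indices $i$ with $D_{i\ell,(i+1)\ell}<e^{c\ell}$. There are at most $2^n$
such sets. By Lemma \ref{lemABP} and \eqref{small}, the probability of
failure is at most
$$
(\ell+1)\,2^nC^n\,e^{-2c\ell(1-\rho)n}\,C^{\rho\ell n}\le(\ell+1)\bigl(2Ce^{-c\ell/2}\bigr)^n.
$$
This tends to $0$ if $\ell$ is large.
\end{proof}

\section{Exponential convergence of minimizers}\label{secConv}

Put $\ga'=\ga^1$ and $\de_k=\ga'_k-\ga_k\ge0$. By \eqref{EL},
\begin{equation}\label{diff}
\Delta\de_k=\bar V_k\de_k,\qquad
\bar V_k=\int_0^1F_k''(\ga_k+t\de_k)\,dt.
\end{equation}
If $\de_k=0$ for some $k\ge1$, then $\de_{k-1}+\de_{k+1}=0$, and by
induction $\de_0=0$. Since $\de_0=1$, all the $\de_k$ are positive.

We prove Theorem \ref{thm1} in four steps.
\begin{enumerate}
\item The cost $B_n$ of exchanging $\ga$ and $\ga'$ before time $n$
decreases to $0$ and controls $\nabla\de_k$.
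\item The distance $\de_k$ tends to $0$ in probability.
\item The cost drops on every time window where the linearization is
accurate and the determinant is large.
\item The cost decays exponentially.
\end{enumerate}
Theorem \ref{thm2} is proved in Sec. \ref{secVar}.

\subsection{The exchange cost}

Let $A_n(x,z)$ be the minimal action of a path from $(0,x)$ to $(n,z)$.
For $n\ge1$, define
$$
B_n=A_n(0,\ga_n')+A_n(1,\ga_n)-A_n(0,\ga_n)-A_n(1,\ga_n').
$$

\begin{lem}\label{lemB}
Almost surely, $B_{n+1}\le\min(B_n,\de_n\de_{n+1})$ and $B_n\to0$.
Moreover, for $k\ge n$,
\begin{equation}\label{Bcontrol}
|\nabla\de_k|\le\sqrt{m_kB_n},\qquad
\de_k\le\sqrt{B_n}\,\sum_{j<k}\sqrt{m_j}.
\end{equation}
\end{lem}

\begin{proof}
Extend the two crossing minimizers in the definition of $B_n$ by one
step along $\ga'$ and $\ga$, respectively. This gives
$B_{n+1}\le B_n$. Exchanging $\ga$ and $\ga'$ between times $n$ and
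$n+1$ increases their total action by exactly $\de_n\de_{n+1}$. This
gives $B_{n+1}\le\de_n\de_{n+1}$.

The function $A_n(x,z)-x^2/2$ is concave in $x$. For almost every $x$,
we have $\partial_xA_n(x,z)=x-\zeta_1(x,z)$, where $\zeta(x,z)$ is a
minimizer from $(0,x)$ to $(n,z)$. Hence
$$
B_n=\int_0^1\bigl(\zeta_1(x,\ga_n')-\zeta_1(x,\ga_n)\bigr)\,dx.
$$
Both terms lie in $[\ga_1,\ga_1']$ by the crossing lemma. By Lemma
\ref{lemUn} and Fubini's theorem, almost surely both tend to $\ga^x_1$
for almost every $x$. Thus $B_n\to0$.

To prove \eqref{Bcontrol}, fix $n$. Let $\pi$ be a minimizer from
$(0,0)$ to $(n,\ga_n')$ and let $\pi'$ be a minimizer from $(0,1)$ to
$(n,\ga_n)$. Let $\ga'^{(N)}$ be a minimizer from $(0,1)$ to $(N,0)$,
so that $\ga'^{(N)}\to\ga'$. Let $\zeta^N$ follow $\pi$ before time $n$
and $\ga'^{(N)}$ from time $n$ on. Define $\zeta'^N$ in the same way
from $\pi'$ and $\ga^{(N)}$. Then $\zeta^N\in\cP_N$ and
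$$
A(\zeta^N)-A(\ga^{(N)})\le A(\zeta^N)+A(\zeta'^N)-A(\ga^{(N)})-A(\ga'^{(N)}).
$$
On the right, the terms from time $n$ on cancel, so this side tends to
$B_n$ as $N\to\infty$. The paths $\zeta^N$ converge to the path $\zeta$
that follows $\pi$ and then $\ga'$. By \eqref{quad},
$$
|\nabla\zeta_j-\nabla\ga_j|\le\sqrt{m_jB_n},\quad j\ge0.
$$
Since $\zeta_0=\ga_0$ and $\zeta_k-\ga_k=\de_k$ for $k\ge n$, this
implies \eqref{Bcontrol}.
\end{proof}

By \eqref{mtail} and Lemma \ref{lemB}, $\nabla\de_j\to0$ in probability.
By stationarity, for all integers $s,s'$,
\begin{equation}\label{parallel}
\nabla\ga^s_j-\nabla\ga^{s'}_j\to0\quad\mbox{in probability as }j\to\infty.
\end{equation}

\subsection{Convergence in probability}

By \eqref{parallel}, the minimizers become nearly parallel. We show
that they cannot do so while staying apart. This is the step where weak
mixing, and not only ergodicity, is needed.

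\begin{lem}\label{lemProb}
$\de_j\to0$ in probability.
\end{lem}

\begin{proof}
Assume that $\PP(\de_j>\eta)>\eta$ for some $\eta>0$ and infinitely many
$j$. Below, $j$ is one of these indices.

Choose $\ep,q>0$ and $r\in(0,\eta)$ so that each of the events
``$F'>\ep$ on $[-3r,3r]$'' and ``$F'<-\ep$ on $[-3r,3r]$'' has
probability at least $q$. Put $\beta=r\eta^2/8$ and fix $T$ with
$(1-q)^T<\beta$.

For $w\in\RR^T$ and $\sigma\in\{-1,1\}^T$, let $Y(w,\sigma)$ be the set
of $z\in\RR$ such that
$$
\max_{|t|\le3r}\sigma_kF'_{j+k}(z+w_k+t)\ge-\ep,\quad k=1,\dots,T.
$$
This is a stationary ergodic random set. Since the $F_{j+k}$ are
independent, its density is at most $(1-q)^T<\beta$.

Given $K$ and $L_0$, call a point $z$ {\it bad} if one of the following
holds:
\begin{description}
\item[(a)] some one-sided minimizer with slope $0$ starts at time $j$ in
$[z-r,z]$ and leaves $[z-K,z+K]$ by time $j+T$;
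\item[(b)] there are $\sigma$, a vector $w\in(r\ZZ)^T$ with all
$|w_k|\le K+2r$, and an interval $J\ni z$ with $|J|\ge L_0$, such that
$|Y(w,\sigma)\cap J|\ge\beta|J|$.
\end{description}
The probability that $z$ is bad does not depend on $z$ or $j$. By
\eqref{order}, the probability of (a) tends to $0$ as $K\to\infty$. For
fixed $K$, only finitely many pairs $(w,\sigma)$ occur in (b). By the
ergodic theorem, the probability of (b) tends to $0$ as
$L_0\to\infty$. Fix $K$ and $L_0$ so that $z$ is bad with probability at
most $\beta/4$. Then fix an integer $L$ with $r\eta L/2\ge L_0$.

Let $I=[\ga_j^0,\ga_j^L]$. Let $X\subset I$ be the union of the disjoint
intervals $[\ga_j^s,\ga_j^s+r]$ over those $s\in\{0,\dots,L-1\}$ for
which $\ga_j^{s+1}-\ga_j^s>\eta$. Consider four events.
\begin{enumerate}
\item $|X|\ge r\eta L/2$. This has probability at least $\eta/2$, since
$|X|\le rL$ and $\EE|X|\ge r\eta L$.
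\item $|I|\le4L/\eta$. This fails with probability at most $\eta/4$,
since $\EE|I|=L$ by Lemma \ref{lemMT}.
\item The bad points of $I$ have measure less than $r\eta L/2$. By Lemma
\ref{lemMT}, their expected measure is at most $\beta L/4$, so this
fails with probability at most $\eta/16$.
\item $|\nabla\ga^s_{j+k}-\nabla\ga^{s'}_{j+k}|\le\min(\ep/2,r/T)$ for all
integers $s,s'\in[0,L]$ and $k\in[0,T]$. By \eqref{parallel}, this fails
with probability at most $\eta/16$ if $j$ is large.
\end{enumerate}
Thus, for some $j$, all four events hold with positive probability. In
that case $|X|\ge\beta|I|$, $|I|\ge L_0$, and $X$ contains a point $z$
that is not bad. Let $z\in[\ga^s_j,\ga^s_j+r]$.

For $1\le k\le T$, choose $w_k\in r\ZZ$ within $r$ of
$\ga^s_{j+k}-\ga_j^s$, and choose $\sigma_k$ with
$\sigma_kF'_{j+k}(\ga^s_{j+k})\ge0$. Since (a) fails for $z$, we have
$|w_k|\le K+2r$. Take any $z'\in X$, say
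$z'\in[\ga^{s'}_j,\ga^{s'}_j+r]$. The fourth event and equation
\eqref{EL} give
$$
|\ga^{s'}_{j+k}-z'-w_k|\le3r,\qquad
\sigma_kF'_{j+k}(\ga^{s'}_{j+k})\ge-\ep.
$$
Hence $X\subset Y(w,\sigma)$, and $z$ satisfies (b) with $J=I$. This is
a contradiction.
\end{proof}

By Lemma \ref{lemMT}, the integral
$K_k=\int_{\ga_k}^{\ga'_k}|F_k'''|^2$ has expectation $\EE|F'''(0)|^2$
for every $k$. Since $|\bar V_k-V_k|\le\sqrt{\de_kK_k}$, Lemma
\ref{lemProb} implies that
\begin{equation}\label{Vclose}
\bar V_k-V_k\to0\quad\mbox{in probability.}
\end{equation}

\subsection{Contraction on a time window}\label{secWin}

\begin{lem}\label{lemWin}
Let $a\ge1$, $\ell\ge2$, and $b=a+\ell$. Assume that
\begin{equation}\label{good}
\max_{a\le j<b}m_j\le M,\qquad
\max_{a<k<b}|\bar V_k-V_k|\le\frac1{2\ell^4M},
\end{equation}
and that $D_{a,b}>12\ell$. Then
$$
B_b\le\frac{18\ell^3M}{D_{a,b}}\,B_a.
$$
\end{lem}

\begin{proof}
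If $y$ vanishes outside $(a,b)$, then \eqref{lin} gives
$$
\sum_ky_k^2\le\ell^3\max_j(\nabla y_j)^2\le\ell^3M\langle H_{a,b}\,y,y\rangle.
$$
Together with \eqref{good}, this shows that
$H_{a,b}(\bar V)\ge(1-\frac1{2\ell})H_{a,b}$. Hence
$D_{a,b}(\bar V)\ge D_{a,b}/2$. By \eqref{wr} and \eqref{diff},
\begin{equation}\label{key}
\de_a\de_b\sum_{i=a}^{b-1}\frac1{\de_i\de_{i+1}}\ge\frac{D_{a,b}}2>6\ell.
\end{equation}

Put $\tau=\sqrt{MB_a}$. By \eqref{Bcontrol},
$|\de_k-\de_a|\le\ell\tau$ on $[a,b]$. If $\de_a>2\ell\tau$, then all
these $\de_k$ lie in $[\de_a/2,3\de_a/2]$, and the left-hand side of
\eqref{key} is at most $6\ell$. This is impossible, so
$\de_a,\de_b\le3\ell\tau$. Now \eqref{key} and Lemma \ref{lemB} give
$$
B_b\le\min_{a\le i<b}\de_i\de_{i+1}\le
\frac{2\ell\,\de_a\de_b}{D_{a,b}}\le\frac{18\ell^3\tau^2}{D_{a,b}}.
\qedhere
$$
\end{proof}

\subsection{Exponential decay}

We apply Lemma \ref{lemWin} twice: to many windows of fixed length, and
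then to the windows $[n,2n]$.

\begin{lem}\label{lemStart}
Almost surely, $B_n\le n^{-40}$ for infinitely many $n$.
\end{lem}

\begin{proof}
Fix $\ell$ so large that Lemma \ref{lemDet}(ii) applies and
$18\ell^5e^{-c\ell}\le1/2$. Put $M=\ell^2$ and consider the windows
$[i\ell,(i+1)\ell]$, $1\le i\le n$.

By \eqref{mtail} and \eqref{Vclose}, the expected number of windows that
violate \eqref{good} is at most $(4/\ell+o(1))n$ as $n\to\infty$. By
Markov's inequality and Lemma \ref{lemDet}(ii), with probability at
least $1-8/(\rho\ell)-o(1)$, at least $\rho n/2$ windows satisfy
\eqref{good} and have determinant at least $e^{c\ell}$. By Lemma
\ref{lemWin}, the cost is at least halved on each of them. It never
increases, so
$$
B_{(n+1)\ell}\le2^{-\rho n/2}B_\ell.
$$
Therefore, with probability at least $1-8/(\rho\ell)$, this inequality
holds for infinitely many $n$. Since $\rho$ does not depend on $\ell$,
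it remains to let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix a realization for which \eqref{poly}, \eqref{mpoly}, and Lemmas
\ref{lemDet}(i), \ref{lemB}, \ref{lemStart} hold. Let $n$ be large, with
$B_n\le n^{-40}$. For $n\le k\le2n$, inequalities \eqref{Bcontrol},
\eqref{mpoly}, and \eqref{poly} give
$$
m_k\le4n^2,\qquad\de_k\le4n^{-18},\qquad
|\bar V_k-V_k|\le k^2\sqrt{\de_k}\le8n^{-7}.
$$
So \eqref{good} holds with $a=\ell=n$ and $M=4n^2$. By Lemmas
\ref{lemWin} and \ref{lemDet}(i),
$$
B_{2n}\le72n^5e^{-cn}B_n\le e^{-cn}\le(2n)^{-40}.
$$
We can thus repeat the argument with $2n,4n,\dots$ in place of $n$.
Since the cost is monotone, $B_k\le e^{-ck/4}$ for $k\ge2n$. By
\eqref{Bcontrol} and \eqref{mpoly},
$$
\ga^1_k-\ga^0_k\le k^2e^{-ck/8}.
$$

By stationarity, almost surely the same estimate holds, for large $k$,
for the minimizers starting at $(m,s)$ and $(m,s+1)$, for all integers
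$m,s$. Take any two one-sided minimizers with slope $0$ and a time $m$
at which both are defined. By \eqref{order}, from time $m$ on they lie
between the minimizers starting at $(m,-L)$ and $(m,L)$, for some
integer $L$. Adding $2L$ estimates proves the theorem with
$\lambda=c/8$.
\end{proof}

\subsection{Hyperbolicity of the variational equation}\label{secVar}

\begin{proof}[Proof of Theorem \ref{thm2}]
We begin with the minimizer $\ga=\ga^0$. The sequence $w_k=D_{0,k}$,
with $w_0=0$, solves \eqref{var}. It is positive for $k\ge1$ by Lemma
\ref{lemLin}, and $w_k\ge e^{ck}$ for large $k$ by Lemma \ref{lemDet}.
Hence
$$
u_k=w_k\sum_{i\ge k}\frac1{w_iw_{i+1}},\quad k\ge1,
$$
is a positive solution, and $u_kw_{k+1}-w_ku_{k+1}=1$.

Fix a large $k$. For $n>k$, let $y$ solve the inhomogeneous equation
$H_{0,n}\,y=\one_{\{k\}}$. By \eqref{lin} and \eqref{mpoly},
$$
y_k^2\le k^4\langle H_{0,n}\,y,y\rangle=k^4y_k.
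$$
By Cramer's rule and \eqref{wr},
$$
y_k=\frac{D_{0,k}D_{k,n}}{D_{0,n}}=w_k^2\sum_{i=k}^{n-1}\frac1{w_iw_{i+1}}.
$$
Letting $n\to\infty$, we obtain
\begin{equation}\label{green}
u_kw_k\le k^4,\qquad u_k\le k^4e^{-ck}.
\end{equation}

Now let $\tilde\ga$ be any one-sided minimizer with slope $0$. By
Theorem \ref{thm1} and \eqref{poly}, the numbers
$r_k=F_k''(\tilde\ga_k)-V_k$ are exponentially small. By \eqref{green},
there is $k_0$ such that $\sum_{j>k_0}u_jw_j|r_j|<1/2$. Consider the
equation
$$
\tilde u_k=u_k+\sum_{j>k}(u_kw_j-w_ku_j)\,r_j\tilde u_j,\quad k\ge k_0.
$$
We have $0\le u_kw_j-w_ku_j\le u_kw_j$ for $j>k$. So the right-hand side
is a contraction for the norm $\sup_k|\tilde u_k|/u_k$. Its fixed point
satisfies $\tilde u_k/u_k\to1$ and
$\Delta\tilde u_k=(V_k+r_k)\tilde u_k$ for $k>k_0$. Continued backward,
it is the required decaying solution of the variational equation along
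$\tilde\ga$.

If a solution $z$ is not proportional to $\tilde u$, then
$\tilde u_kz_{k+1}-z_k\tilde u_{k+1}$ is a nonzero constant. By
\eqref{green}, $|z_k|+|z_{k+1}|$ grows at an exponential rate of at
least $c\ge\lambda$.
\end{proof}

\end{document}
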